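\documentclass[11pt,a4paper]{amsart}
\usepackage[text={15cm,24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Gr}[2]{\mathrm{Gr}(#1,#2)}
\newcommand{\Dr}[2]{\mathrm{Dr}(#1,#2)}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sec}{Sec}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Dressians, Products of Simplices, and One Basis Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

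\begin{abstract}
  Herrmann, Joswig and Speyer showed that tropical minors embed the secondary fan of
  $\Delta_{k-1}\times\Delta_{n-k-1}$ into the Dressian $\Dr kn$, with image inside the tropical
  Grassmannian. We give a short proof which deduces the first assertion from the second by a single
  basis exchange. It needs no network flows, no integrality theorem and no mixed subdivisions. The
  version for non-regular subdivisions follows from the regular one.
\end{abstract}

\maketitle

\section{Introduction}

The valuations of the maximal minors of a $k{\times}n$-matrix form a point of the \emph{tropical
Grassmannian} $\Gr kn$ of Speyer and Sturmfels~\cite{SS}. Used as heights on the vertices of the
hypersimplex $\Delta(k,n)$, they cut it into matroid polytopes. All height functions with this effect
make up the \emph{Dressian} $\Dr kn$, a subfan of the secondary fan of $\Delta(k,n)$.

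The neighbors of a vertex of $\Delta(k,n)$ span a product of two simplices. Subdivisions of the two
polytopes were compared by Kapranov~\cite[Sec.~1.4]{Kapranov} and later in~\cite{HJJS}. A height
function on the product is a matrix $V$, and its tropical minors of all sizes form a height function
$\tau_V$ on the hypersimplex. The first main result of Herrmann, Joswig and Speyer
\cite[Cor.~14]{HJS} concerns the map $\tau\colon V\mapsto\tau_V$. We prove it in the following precise
form as Theorem~\ref{thm:main}:

\begin{theorem*}
  Let $0<k<n$. Then $\tau$ embeds the secondary fan of $\Delta_{k-1}\times\Delta_{n-k-1}$ piecewise
  linearly into $\Dr kn$: modulo lineality, it is a homeomorphism onto its image, and it maps each
  cone linearly onto a cone of $\Dr kn$. In every characteristic the image lies in $\Gr kn$.
\end{theorem*}

The proof in~\cite{HJS} has three parts. First, the cones over the cells of $V$ are intersected with
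the hypersimplex, and an analysis of their bounding hyperplanes shows that no new vertices appear.
Second, the integrality of minimum cost flows identifies $\tau_V$ as a height function for the
resulting subdivision. Third, a generic lift of $V$ places $\tau_V$ in $\Gr kn$.
Rinc\'on~\cite{Rincon} found a similar result independently, within a theory of local tropical linear
spaces, which he relates to mixed subdivisions by the Cayley trick. Fink and Rinc\'on~\cite{FR} treat
the maximal minors of general tropical matrices. They obtain the cells by restricting a mixed
subdivision and describing transversal matroid polytopes by inequalities.

Our point is that the third part, the easiest one, makes the other two unnecessary. The lift provides
basis exchange in every cell of $\tau_V$. One exchange, followed by adding one edge to a matching,
shows that every interior cell comes from a cell of $V$. This is Proposition~\ref{prop:cells}, the new
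step. Apart from the definition and basic properties of secondary fans, the proof of the theorem uses
only the expansion of a determinant and Cramer's rule. It is complete at the end of
Section~\ref{sec:minors}. In Section~\ref{sec:nonregular} we also recover the companion result
\cite[Thm.~7]{HJS} on arbitrary subdivisions and their tight-spans. The second main result
of~\cite{HJS} is a computer enumeration of $\Dr38$, which we do not treat.

Several ingredients are borrowed. The map $\tau$, its left inverse, the generic lift and the cells
$M(\gamma)$ below all appear in~\cite{HJS}. Detecting matchings by generic determinants is classical;
see Edmonds~\cite{Edmonds}. Lemma~\ref{lem:exchange} is the exchange property of the valuated matroids
of Dress and Wenzel~\cite{DW}. Proposition~\ref{prop:cells} is a weighted relative of the observation
behind de~Caen's proof of K\H{o}nig's theorem~\cite{deCaen}: each edge of a bipartite graph has an end
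which all maximum matchings cover. Kung~\cite{Kung} derived K\H{o}nig's theorem from a determinantal
identity.

\section{Tropical Minors and Regular Subdivisions}\label{sec:minors}

A \emph{height function} $h$ on a polytope $Q$ assigns a real number to each vertex. A
\emph{subpolytope} of $Q$ is the convex hull of a possibly empty set of vertices. An affine function
$\ell$ \emph{supports $h$ along} the subpolytope $C$ if $\ell\le h$ at all vertices of $Q$, with
equality exactly at those of $C$. The subpolytopes arising in this way are the \emph{cells of~$h$};
they form the \emph{regular subdivision} induced by $h$. A cell is \emph{interior} if it is not
contained in the relative boundary of $Q$. The maximal cells are those of dimension $\dim Q$, and they
cover $Q$. The sets
\[
  \Sec(h) \ = \ \{\,h' \mid \text{each maximal cell of $h$ lies in a cell of $h'$}\,\}
\]
are closed convex cones, and they form the \emph{secondary fan} of $Q$. Its lineality space consists
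of the affine functions; see \cite[Sec.~5.2]{DRS}.

Fix $0<k<n$, and put $I=\{1,\dots,k\}$ and $J=\{k+1,\dots,n\}$. For a $k$-subset $\sigma$ of $I\cup J$
let $e_\sigma\in\RR^n$ be its indicator vector, and let $u_\sigma=e_\sigma-e_I$. We write
$\sigma-i+j$ for $(\sigma\setminus\{i\})\cup\{j\}$. For $i\in I$ and $j\in J$ put
$u_{ij}=u_{I-i+j}=e_j-e_i$. Our two polytopes are
\[
  \Delta \ = \ \conv\{u_\sigma \mid \#\sigma=k\}
  \qquad\text{and}\qquad
  P \ = \ \conv\{u_{ij}\mid i\in I,\ j\in J\}\,.
\]
Thus $\Delta$ is the hypersimplex, of dimension $n-1$, translated so that the vertex $e_I$ becomes the
origin. We often identify $\sigma$ with $u_\sigma$. The subpolytope $P$ is a copy of
$\Delta_{k-1}\times\Delta_{n-k-1}$, of dimension $n-2$. It lies in the hyperplane
$\sum_{j\in J}x_j=1$, so supporting functions on $P$ can always be chosen linear.

Constants belong to the lineality space, so \emph{we normalize all height functions $\pi$ on $\Delta$
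by $\pi(I)=0$}. For both polytopes the lineality space then consists of the linear functions. A height
function on $P$ is a matrix $V=(v_{ij})\in\RR^{I\times J}$. Restricting height functions from $\Delta$
to $P$ is a linear map, which we call $\Phi$.

A \emph{matching} is a set $\mu\subseteq I\times J$ of pairwise disjoint pairs. Let $\sigma(\mu)$
arise from $I$ by replacing $i$ with $j$ for every $ij\in\mu$. Equivalently,
\begin{equation}\label{eq:sum}
  u_{\sigma(\mu)} \ = \ \sum_{ij\in\mu}u_{ij}\,.
\end{equation}
The matchings with $\sigma(\mu)=\sigma$ are the bijections from $I\setminus\sigma$ to $\sigma\cap J$.
Define
\[
  \tau_V(\sigma) \ = \ \min_{\sigma(\mu)=\sigma}\ \sum_{ij\in\mu}v_{ij}\,.
\]
This is the map of~\cite{HJS}: if a tropical identity matrix is placed in front of $V$, then
$\tau_V(\sigma)$ is the tropical determinant of the columns $\sigma$. For a subpolytope $\gamma$ of
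$P$ let
\[
  M(\gamma) \ = \ \conv\{\,u_{\sigma(\mu)} \mid
  \mu \text{ is a matching with } u_{ij}\in\gamma \text{ for all } ij\in\mu\,\}\,.
\]
This polytope contains the origin and $\gamma$, and by~\eqref{eq:sum} it lies in the cone $\pos\gamma$
generated by $\gamma$. Hence
\begin{equation}\label{eq:dim}
  \dim M(\gamma) \ = \ \dim\gamma+1
  \qquad\text{and}\qquad
  M(\gamma)\cap P \ = \ \gamma\,.
\end{equation}

\begin{lemma}\label{lem:basic}
  Let $V\in\RR^{I\times J}$, and let $\ell$ be a linear function.
  \begin{enumerate}
  \item\label{it:inverse} We have $\tau_V(I)=0$ and $\Phi(\tau_V)=V$.
  \item\label{it:linear} We have $\tau_{V-\ell}=\tau_V-\ell$.
  \item\label{it:edge} If $i\in I\cap\sigma$ and $j\in J\setminus\sigma$, then
    $\tau_V(\sigma-i+j)\le\tau_V(\sigma)+v_{ij}$.
  \item\label{it:support} If $\ell$ supports $V$ along $\gamma$, then it supports $\tau_V$ along
    $M(\gamma)$.
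  \end{enumerate}
\end{lemma}

\begin{proof}
  The only matchings for $I$ and $I-i+j$ are $\emptyset$ and $\{ij\}$, which
  gives~\eqref{it:inverse}. Part~\eqref{it:linear} follows from~\eqref{eq:sum}. For~\eqref{it:edge},
  add the pair $ij$ to an optimal matching for $\sigma$, which uses neither $i$ nor $j$.
  In~\eqref{it:support} we may assume $\ell=0$, by~\eqref{it:linear}. Then $V\ge0$, so each matching
  has non-negative weight, and it has weight zero exactly if all its pairs do.
\end{proof}

Let $\FF$ be an algebraically closed field of any characteristic. Let $\KK$ be the field of
generalized power series in $t$ with coefficients in $\FF$ and real exponents, and let $\val$ denote
the lowest exponent. The points of $\Gr kn$ are the functions $\sigma\mapsto\val p_\sigma$, where the
$p_\sigma$ are the maximal minors of a $k{\times}n$-matrix over $\KK$ and none of them is zero. The fan
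$\Dr kn$ consists of the cones $\Sec(\pi)$ for which every non-empty cell of $\pi$ is a \emph{matroid
polytope}, that is, its vertices are the bases of a matroid. The next two lemmas are standard, and we
include their proofs.

\begin{lemma}\label{lem:lift}
  For each $V\in\RR^{I\times J}$ we have $\tau_V\in\Gr kn$.
\end{lemma}

\begin{proof}
  Place an identity matrix in front of the matrix $(c_{ij}t^{v_{ij}})$, where $c_{ij}\in\FF$. The
  maximal minors are
  \[
    p_\sigma \ = \ \sum_{\sigma(\mu)=\sigma}\pm\prod_{ij\in\mu}c_{ij}t^{v_{ij}}\,.
  \]
  Distinct matchings give distinct monomials in the $c_{ij}$. So the coefficient of
  $t^{\tau_V(\sigma)}$ in $p_\sigma$ is a non-zero polynomial in the $c_{ij}$. As $\FF$ is infinite,
  we can choose the $c_{ij}$ such that none of these finitely many polynomials vanishes. Then
  $\val p_\sigma=\tau_V(\sigma)$ for all $\sigma$.
\end{proof}

\begin{lemma}\label{lem:exchange}
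  Let $\alpha$ and $\beta$ be vertices of a cell $C$ of $\pi\in\Gr kn$, and let
  $i\in\alpha\setminus\beta$. Then there is an $m\in\beta\setminus\alpha$ such that $\alpha-i+m$ and
  $\beta-m+i$ are vertices of $C$. In particular, $C$ is a matroid polytope, and so $\Sec(\pi)$ is a
  cone of $\Dr kn$.
\end{lemma}

\begin{proof}
  Write $\pi=\val p$. Expressing column $i$ in the columns $\beta$ by Cramer's rule and substituting
  into $p_\alpha$ gives the Pl\"ucker relation
  $p_\alpha p_\beta=\sum_{m\in\beta\setminus\alpha}\pm\,p_{\alpha-i+m}\,p_{\beta-m+i}$.
  Hence, for some $m$,
  \[
    \pi(\alpha-i+m)+\pi(\beta-m+i) \ \le \ \pi(\alpha)+\pi(\beta)\,.
  \]
  Affine functions satisfy this with equality. So it also holds for $\pi-\ell$, where $\ell$ supports
  $\pi$ along $C$. Now the right hand side is zero, and both terms on the left are non-negative.
  Therefore both vanish.
\end{proof}

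We come to the central step.

\begin{proposition}\label{prop:cells}
  Every interior cell $C$ of $\tau_V$ equals $M(\gamma)$ for a cell $\gamma$ of $V$. The maximal cells
  of $\tau_V$ are exactly the polytopes $M(\gamma)$ with $\gamma$ a maximal cell of $V$.
\end{proposition}

\begin{proof}
  Subtract from $V$ the linear part of a function supporting $\tau_V$ along $C$. By
  Lemma~\ref{lem:basic}\,\eqref{it:linear} neither subdivision changes, and the vertices of $C$ are
  now the minimizers of $\tau_V$.

  Let $i\in I$ and $j\in J$. As $C$ lies in no proper face of $\Delta$, it has a vertex $\alpha$ with
  $i\in\alpha$ and a vertex $\beta$ with $j\notin\beta$. We may assume $i\in\beta$; otherwise replace
  $\beta$ by the vertex $\beta-m+i$ provided by Lemmas~\ref{lem:lift} and~\ref{lem:exchange}. Since
  $\beta$ is a minimizer, Lemma~\ref{lem:basic}\,\eqref{it:edge} gives
  \[
    \tau_V(\beta) \ \le \ \tau_V(\beta-i+j) \ \le \ \tau_V(\beta)+v_{ij}\,.
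  \]
  Thus $V\ge0$, that is, the zero function supports $V$ along some cell $\gamma$. By
  Lemma~\ref{lem:basic}\,\eqref{it:support} the minimizers of $\tau_V$ are the vertices of
  $M(\gamma)$, and so $C=M(\gamma)$.

  Maximal cells are interior. Hence the second claim follows from the first, together with
  Lemma~\ref{lem:basic}\,\eqref{it:support} and~\eqref{eq:dim}.
\end{proof}

\begin{theorem}\label{thm:main}
  The map $\tau$ is a homeomorphism onto its image, which lies in $\Gr kn$. It maps each cone
  $\Sec(V)$ of the secondary fan of $P$ linearly onto the cone $\Sec(\tau_V)$ of $\Dr kn$. The same
  holds modulo lineality.
\end{theorem}

\begin{proof}
  The map $\tau$ is continuous and has the continuous left inverse $\Phi$. Both maps descend to the
  quotients by the linear functions, by Lemma~\ref{lem:basic}\,\eqref{it:linear}. By
  Lemmas~\ref{lem:lift} and~\ref{lem:exchange}, the point $\tau_V$ lies in $\Gr kn$, and
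  $\Sec(\tau_V)$ is a cone of $\Dr kn$. It remains to compare the two cones. Let $\gamma$ range over
  the maximal cells of $V$. By Proposition~\ref{prop:cells}, $M(\gamma)$ ranges over those
  of~$\tau_V$.

  Let $W\in\Sec(V)$. Each $\gamma$ lies in a cell $\gamma'$ of $W$. So $M(\gamma)$ lies in
  $M(\gamma')$, which is a cell of $\tau_W$ by Lemma~\ref{lem:basic}\,\eqref{it:support}. Hence
  $\tau_W\in\Sec(\tau_V)$.

  Conversely, let $\pi\in\Sec(\tau_V)$, and put $W=\Phi(\pi)$. For each $\gamma$ some $\ell$ supports
  $\pi$ along a cell containing $M(\gamma)$. That cell contains the origin, so $\ell$ is linear. It
  also contains $\gamma$, so $\ell$ supports $W$ along a cell containing $\gamma$. This shows
  $W\in\Sec(V)$. Moreover, Lemma~\ref{lem:basic}\,\eqref{it:support} gives $\tau_W=\ell=\pi$ at the
  vertices of $M(\gamma)$. The polytopes $M(\gamma)$ cover $\Delta$, and therefore $\tau_W=\pi$.

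  So $\tau\colon\Sec(V)\to\Sec(\tau_V)$ is a bijection of convex cones. Its inverse $\Phi$ is linear,
  and hence it is linear itself.
\end{proof}

In particular, rays go to rays. In the language of~\cite{HJS}, every tropically rigid point
configuration yields a ray of $\Dr kn$ which is contained in $\Gr kn$.

\begin{example}
  For $k=2$ and $n=4$ the polytope $P$ is a square in the octahedron $\Delta$. Modulo linear
  functions, $V$ has the entry $v_{13}=s$ and zeros elsewhere. Then $\tau_V(\{2,3\})=s$ and
  $\tau_V(\{3,4\})=\min(s,0)$, and the other values are zero. So $\tau$ bends the $s$-axis onto two of
  the three rays of $\Dr24$. They correspond to the two ways of cutting the octahedron along a square
  through the origin.
\end{example}

\section{Non-Regular Subdivisions and Tight-Spans}\label{sec:nonregular}

A \emph{subdivision} of a polytope is a polytopal complex of subpolytopes which covers it. Its
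\emph{tight-span} is the set of interior cells, ordered by reverse inclusion. Even if a subdivision is
not regular, each of its cells occurs in some regular subdivision. This lets us apply
Proposition~\ref{prop:cells} one cell at a time.

\begin{lemma}\label{lem:cone}
  For each subpolytope $\gamma$ of $P$ we have $M(\gamma)=\Delta\cap\pos\gamma$. All non-empty faces
  of $M(\gamma)$ are matroid polytopes.
\end{lemma}

\begin{proof}
  Let $V$ be $0$ at the vertices of $\gamma$ and $1$ at the other vertices of $P$. By
  Lemma~\ref{lem:basic}\,\eqref{it:support} the zero function supports $\tau_V$ along $M(\gamma)$. So
  the faces of $M(\gamma)$ are cells of $\tau_V$, and the second claim follows from
  Lemmas~\ref{lem:lift} and~\ref{lem:exchange}.

  We know that $M(\gamma)\subseteq\Delta\cap\pos\gamma$. Let $x\in\Delta\cap\pos\gamma$. By
  Proposition~\ref{prop:cells}, $x$ is a convex combination, with positive coefficients, of some
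  vertices of $M(\gamma')$ for a cell $\gamma'$ of $V$. Let $\ell$ be linear and support $V$ along
  $\gamma'$. At those vertices we have $\ell=\tau_V\ge0$. But $\ell\le0$ on $\gamma$, whence
  $\ell(x)\le0$. So $\tau_V$ vanishes at all those vertices, and $x\in M(\gamma)$.
\end{proof}

\begin{theorem}[{\cite[Thm.~7]{HJS}}]\label{thm:nonregular}
  Let $\Gamma$ be any subdivision of $P$. The polytopes $M(\gamma)$ for $\gamma\in\Gamma$ and their
  faces form a subdivision $\Sigma$ of $\Delta$ into matroid polytopes, with the following properties.
  \begin{enumerate}
  \item\label{it:restrict} Intersecting the cells of $\Sigma$ with $P$ gives $\Gamma$.
  \item\label{it:origin} The origin lies in every maximal cell of $\Sigma$.
  \item\label{it:span} The map $\gamma\mapsto M(\gamma)$ is an isomorphism of tight-spans.
  \item\label{it:regular} If $V$ induces $\Gamma$, then $\tau_V$ induces $\Sigma$. If $\pi$ induces
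    $\Sigma$, then $\Phi(\pi)$ induces $\Gamma$. In particular, $\Sigma$ is regular if and only if
    $\Gamma$ is.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The cones $\pos\gamma$ form a fan with support $\pos P$, which contains $\Delta$ by~\eqref{eq:sum}.
  So the sets $F\cap\pos\gamma$, where $F$ is a face of $\Delta$, form a polytopal complex $\Sigma$
  covering $\Delta$. By Lemma~\ref{lem:cone} such a set is the face $F\cap M(\gamma)$ of $M(\gamma)$,
  and it is a matroid polytope unless it is empty. By~\eqref{eq:dim} it meets $P$ in the face
  $F\cap\gamma$ of $\gamma$, which proves~\eqref{it:restrict}.

  An interior cell must have $F=\Delta$, so it is of the form $M(\gamma)$. This
  gives~\eqref{it:origin}. On each facet of $\Delta$ some coordinate is constant, and on each facet of
  $P$ some coordinate is zero. Conversely, each equation $x_m=0$ defines a proper face of either
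  polytope. As $\{0\}\cup\gamma\subseteq M(\gamma)\subseteq\pos\gamma$, each of $\gamma$ and
  $M(\gamma)$ is therefore interior exactly if no coordinate vanishes identically on $\gamma$.
  Together with $M(\gamma)\cap P=\gamma$ this proves~\eqref{it:span}.

  The first claim in~\eqref{it:regular} is Proposition~\ref{prop:cells}. For the second, a function
  supporting $\pi$ along $M(\gamma)$ supports $\Phi(\pi)$ along $\gamma$. So all maximal cells of
  $\Gamma$ are cells of $\Phi(\pi)$, and they cover $P$.
\end{proof}

\begin{remark}
  Integrality for bipartite matchings is a consequence of the argument. Let $n=2k$, let $(w_{ij})$ be
  doubly stochastic, and let $\gamma=\conv\{u_{ij}\mid w_{ij}>0\}$. The vertex
  $u_J=\sum w_{ij}u_{ij}$ lies in $\Delta\cap\pos\gamma=M(\gamma)$. So the support of $(w_{ij})$
  contains a perfect matching. This is the main step in the Birkhoff--von Neumann theorem.
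\end{remark}

\section{Questions}

The computation in~\cite{HJS} finds twelve symmetry classes of rays of $\Dr38$. Eleven of them arise
from Theorem~\ref{thm:main}. Our argument says nothing about rays outside the image of $\tau$ and its
symmetric copies.

\begin{question}
  Can exchange arguments show, without a computer, that the list of twelve classes is complete?
\end{question}

Matchings in a complete graph lead to tropical Pfaffians in place of tropical minors. These extend a
height function from $\Delta(2,n)$ to the half-cube, which has $\Delta(2,n)$ as a vertex figure. The
proof of Proposition~\ref{prop:cells} uses the bipartition and does not carry over.

\begin{question}
  Which secondary cones of $\Delta(2,n)$ do tropical Pfaffians map onto secondary cones of the
  half-cube?
\end{question}

\end{document}
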